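\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zl}{\mathbb{Z}_{(2)}}
\newcommand{\Zh}{\mathbb{Z}[\tfrac12]}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title[Cancellation formulas with arbitrary twists]{Eisenstein series and anomaly cancellation formulas with arbitrary twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

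\begin{abstract}
We prove a cancellation formula for an even dimensional Riemannian manifold with an arbitrary virtual vector bundle. At the prime $2$ these formulas account for all twists of the $L$-form that admit a cancellation formula, and a closed criterion gives the best constant for every twist. For the classical structure groups the classification holds over $\Z$. We also determine all $2$-primary relations among the higher signatures of spin manifolds over any space.
\end{abstract}

\maketitle

\section{Introduction}

The ``miraculous cancellation'' of Alvarez-Gaum\'e and Witten \cite{AW} is the identity
\begin{equation}\label{agw}
\{L(TM)\}^{(12)}=8\big\{\Ah(TM)(\ch T_\C M-4)\big\}^{(12)}
\end{equation}
between characteristic forms of a $12$-dimensional Riemannian manifold $M$. Liu \cite{Liu} extended it to higher dimensions by modular invariance, refining Landweber's proof \cite{Lan} of Ochanine's theorem \cite{Och} that the signature of a closed spin $(8k+4)$-manifold is divisible by $16$. Han and Zhang \cite{HZ} added a complex line bundle and deduced the congruences of Ochanine and Finashin.

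Han and Huang \cite[Theorem 3.3]{HH} reached all even dimensions. If $c$ is the Euler form of a complex line bundle and $\dim M=n=2m+4w$, their formula reads, in the normalization of \S2.1,
\begin{equation}\label{hh}
\{L(TM)\tanh^m c\}^{(n)}=\sum_{r=0}^{[w/2]}2^{3w-6r}\Big\{\Ah(TM)\Big(2\sinh\frac c2\Big)^m\ch b_r\Big\}^{(n)}
\end{equation}
for certain virtual bundles $b_r$. Their Theorems 3.1 and 3.2 concern a second expression for $m=1$, of the type needed for the Finashin congruence. Wang \cite{Wa} extended both types to two line bundles. Formulas with further auxiliary bundles, or with correction terms involving first Pontryagin forms, are found in \cite{CH,HLZ,LW,LW2}. In these papers the twists come from particular products of theta functions. Recently Han, R.~Huang and Zhang \cite{HHZ} used the spin$^c$ Hattori--Stong theorem to express integral characteristic numbers of spin$^c$ manifolds as Dirac indices, finding the bundle from a system of congruences in each dimension.

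Formulas \eqref{agw} and \eqref{hh} have the shape
\begin{equation}\label{shape}
\{L(TM)\,\alpha\}^{(n)}=C\sum_j\big\{\Ah(TM)\ch(b_j)\,\kappa_j\big\}^{(n)},
\end{equation}
where the \emph{twist} $\alpha$ is a characteristic form of an auxiliary bundle, the $\kappa_j$ are Chern character forms of associated bundles, and the $b_j$ are built from $TM$. The purpose of this article is to decide which $\alpha$ and $C$ occur. The answer is governed by the sequence
\begin{equation}\label{lambda}
\lambda_j=\frac{16^j}{2-4^j}\qquad(j\ge0),\qquad\text{that is,}\qquad 1,\ -8,\ -\frac{128}{7},\ -\frac{2048}{31},\ \dots
\end{equation}
Let $\Zl$ denote the ring of rational numbers with odd denominator.

We first replace $(2\sinh\frac c2)^m$ in \eqref{hh} by the Chern character form of \emph{any} virtual bundle $E$ with $\ch_jE=0$ for $j<m$. We prove (Theorem \ref{formula}) that
\begin{equation}\label{new}
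\Big\{L(TM)\sum_{j\ge0}\lambda_j\ch_{m+2j}E\Big\}^{(n)}=\sum_{r=0}^{[w/2]}2^{3w-6r}\big\{\Ah(TM)\ch b_r(TM,E)\big\}^{(n)},
\end{equation}
where the $b_r(TM,E)$ are universal virtual bundles with coefficients in $\Zl$.

Our main result (Theorem \ref{main}) is the converse. For any compact structure group, every twist that occurs in a formula \eqref{shape} over $\Zl$ is a combination of the twists in \eqref{new}, with the corresponding constants. Moreover, \eqref{shape} is solvable over $\Zl$ if and only if, for each $r\geq0$,
\[
\frac1C\sum_{j\ge0}\lambda_j\,\alpha^{(n-8r-4j)}
\]
agrees in the degrees $n-8r,\ n-8r-4,\dots$ with a $\Zl$-combination of the allowed Chern characters. This gives the best power of $2$ in $C$ for every twist. For the classical groups, which cover real, complex and quaternionic auxiliary bundles of any rank, we obtain a necessary and sufficient condition over $\Z$ (Theorem \ref{integral}). For other groups we prove only a sufficient condition at the odd primes.

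Finally we pass to characteristic numbers. The same sequence \eqref{lambda} determines, at the prime $2$, exactly which higher signatures are realized by spin manifolds over an arbitrary space (Theorem \ref{geo}). Ochanine's theorem is the case of a point.

The modular invariance argument is that of \cite{Lan,Liu}. What we add to it is the use of Serre's $2$-adic Eisenstein family \cite{Se} in place of theta functions. Eisenstein measures were earlier combined with Adams operations to construct orientations in \cite{AHR,Wi}. The classes $h_r$ of \S3.2 are relatives of those of Landweber and Stong \cite{LS}, and the products of Adams operations used there are familiar from \cite{Mi}. The shape of Theorem \ref{geo}, with unspecified constants, is suggested by the $2$-local splitting of Kreck--Stolz elliptic homology into copies of $ko$ \cite{KS}.

\section{Characteristic forms and Eisenstein series}

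This section fixes notation and collects the facts about modular forms that we need. Throughout, $\nu=[n/4]$, and $n=2d$ is even until Section 4.

\subsection{Characteristic forms}
Let $\pm x_a$ be the formal Chern roots of $T_\C M$, and let $\cH^{4i}$ be the space of rational polynomials of degree $4i$ in the Pontryagin classes $p_1,p_2,\dots$. A superscript $(j)$ denotes the component of degree $j$. Put
\[
\Ah=\prod_a\frac{x_a/2}{\sinh(x_a/2)},\qquad L=\prod_a\frac{x_a}{\tanh x_a},\qquad y_a=e^{x_a}+e^{-x_a}-2 .
\]
The form $\widehat L=\prod_{a=1}^d x_a/\tanh(x_a/2)$ used in \cite{HH} satisfies $\{\widehat L\,Q(c/2)\}^{(n)}=\{L\,Q(c)\}^{(n)}$ for every power series $Q$.

A \emph{tensor bundle} is an integral polynomial in the exterior powers of $T_\C M$. Write $\widetilde T=T_\C M-n$. Since
\[
\ch\Lambda_t(\widetilde T)=\prod_a\Big(1+\frac{t}{(1+t)^2}\,y_a\Big),
\]
the Chern characters of tensor bundles are the integral symmetric polynomials in the $y_a$.

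On any evenly graded vector space, $\psi$ denotes multiplication by $3^j$ in degree $2j$. Thus $\psi\ch E=\ch\psi^3E$, where $\psi^3$ is the Adams operation. We have
\begin{equation}\label{psi}
\psi y_a=9y_a(1+y_a/3)^2,\qquad \psi\Ah=\Ah\prod_a(1+y_a/3)^{-1}.
\end{equation}

\subsection{Results needed on modular forms}
Let $q=e^{2\pi\sqrt{-1}\tau}$, and let $\cM_{2i}$ be the space of modular forms of weight $2i$ over $\Gamma^0(2)$ with rational Fourier coefficients. The facts in this paragraph are standard \cite{HBJ,Lan,Liu}. The ring $\bigoplus\cM_{2i}$ is the polynomial ring $\Q[\delta_2,\varepsilon_2]$, where
\[
8\delta_2=-1-24q^{1/2}-\cdots,\qquad \varepsilon_2=q^{1/2}+\cdots
\]
have weights $2$ and $4$ and integral coefficients. The ring homomorphism $\sigma$ given by $\sigma(\delta_2)=\sigma(\varepsilon_2)=1$ satisfies
\begin{equation}\label{sigma}
\sigma(F)=4^i\lim_{\operatorname{Im}\tau\to\infty}\tau^{-2i}F(-1/\tau),\qquad F\in\cM_{2i}.
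\end{equation}
The odd power series
\begin{equation}\label{sine}
f(x)=2\sinh\frac x2\prod_{j\ge1}\frac{(1-q^je^x)(1-q^je^{-x})(1-q^{j-1/2})^2}{(1-q^j)^2(1-q^{j-1/2}e^x)(1-q^{j-1/2}e^{-x})}
\end{equation}
solves $f'^2=1-2\delta_2f^2+\varepsilon_2f^4$. Its coefficient of $x^{2i+1}$ lies in $\cM_{2i}$, and $\sigma(f)=\tanh x$. Define tensor bundles $B_j$ by
\[
\bigotimes_{j\ge1}S_{q^j}(\widetilde T)\otimes\bigotimes_{j\ge1}\Lambda_{-q^{j-1/2}}(\widetilde T)=\sum_{j\ge0}B_jq^{j/2}.
\]
Then
\begin{equation}\label{Phi}
\Phi:=\prod_a\frac{x_a}{f(x_a)}=\sum_j\Ah\ch(B_j)q^{j/2},\qquad \Phi^{(4i)}\in\cH^{4i}\otimes\cM_{2i},\qquad\sigma(\Phi)=L,
\end{equation}
and the genus defined by $\Phi$ takes the value $\varepsilon_2$ on $\mathbb HP^2$.

Let $\mathbf B_k$ be the Bernoulli numbers. The Eisenstein family is given by $g_0=1$ and
\[
g_i=1-\frac{4i}{(1-2^{2i-1})\mathbf B_{2i}}\sum_{s\ge1}\Big(\sum_{t\mid s,\ t\text{ odd}}t^{2i-1}\Big)q^{s/2},\qquad i\ge1 .
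\]
Part (ii) of the next lemma is a form of a result of Serre \cite{Se}.

\begin{lemma}\label{eis}
{\rm(i)} $g_i\in\cM_{2i}$ and $\sigma(g_i)=\lambda_i$.

{\rm(ii)} For all $s,N\ge0$ there is a polynomial $F\in\Zl[X]$ of degree at most $N$ such that the coefficient of $q^{s/2}$ in $g_i$ is $F(9^i)$ for $0\le i\le N$.
\end{lemma}

\begin{proof}
(i) We have $g_1=-8\delta_2$. For $i\ge2$, in terms of the normalized Eisenstein series of level one,
\[
g_i(\tau)=\frac{E_{2i}(\tau/2)-2^{2i-1}E_{2i}(\tau)}{1-2^{2i-1}}.
\]
So \eqref{sigma} gives $\sigma(g_i)=4^i(2^{2i}-2^{2i-1})/(1-2^{2i-1})=\lambda_i$.

(ii) We may take $s\ge1$. It suffices to find a series in $\Z_2[[T]]$ whose value at $T=9^i-1$ is the given coefficient for all $i\ge0$. Indeed, its remainder on division by the distinguished polynomial $\prod_{i=0}^N(T+1-9^i)$ has degree at most $N$ and takes rational values at $N+1$ integers, so it lies in $\Zl[T]$.

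For $x\in\Z_2^\times$ write $x^2=9^{\ell(x)}$, with $\ell:\Z_2^\times\to\Z_2$ continuous. Then $x^{2i-1}$ is the value of $x^{-1}(1+T)^{\ell(x)}$ at $T=9^i-1$. This deals with the divisor sum. For the factor in front, we use the Bernoulli measure on $\Z_2^\times$,
\[
\mu(a+2^k\Z_2)=\Big(\Big\langle\frac a{2^k}\Big\rangle-\frac12\Big)-3\Big(\Big\langle\frac{a'}{2^k}\Big\rangle-\frac12\Big),\qquad 3a'\equiv a \bmod 2^k,
\]
where $\langle\cdot\rangle$ is the fractional part. It is $\Z_2$-valued, it changes sign under $x\mapsto-x$, and
\[
\int_{\Z_2^\times}x^{2i-1}d\mu=(1-9^i)(1-2^{2i-1})\frac{\mathbf B_{2i}}{2i}\qquad(i\ge1)
\]
by \cite[Chapters 2 and 4]{Lang}. Hence $U(T)=\int_{1+4\Z_2}x^{-1}(1+T)^{\ell(x)}d\mu\in\Z_2[[T]]$ takes half of this value at $T=9^i-1$. In particular $U(8)=1/3$, so $U$ is a unit. The series $T/U(T)$ has the value $-4i/((1-2^{2i-1})\mathbf B_{2i})$ at $T=9^i-1$ for $i\ge1$, and it vanishes for $i=0$, as required.
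\end{proof}

\subsection{Cancellation formulas with given coefficients}
Let $A=\prod_{j\ge0}A^{2j}$ be a graded rational vector space. For $\alpha\in A$ and even $m$, put
\[
[\alpha]_m=\sum_{i\ge0}\alpha^{(m-4i)},\qquad \cE_m(\alpha)=\sum_{i\ge0}\lambda_i\,\alpha^{(m-4i)} .
\]
For a subgroup $\cK\subset A$, let $\cK_m$ be the $\Zl$-span of $[\cK]_m$.

\begin{definition}
The subgroup $\cK$ is a \emph{coefficient system} if $\psi\cK_m\subset\cK_m$ for all $m$. For a subring $R\subset\Q$, a twist $\alpha\in A$ is \emph{$R$-admissible} in dimension $n$ if
\[
\{L\alpha\}^{(n)}\in\bigoplus_i\cH^{4i}\otimes A^{n-4i}
\]
is an $R$-linear combination of elements $\{\Ah\ch(b)\kappa\}^{(n)}$, with $b$ a tensor bundle and $\kappa\in\cK$.
\end{definition}

Admissibility depends only on $[\alpha]_n$, and \eqref{shape} says that $\alpha/C$ is admissible. On $\cK_m$ the operator $\psi$ satisfies a monic integral polynomial with odd constant term, so $\psi^{-1}$ also preserves $\cK_m$.

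In the main example, $A=\prod_jH^{2j}(BG;\Q)$ for a compact Lie group $G$, and $\cK$ consists of the Chern characters of virtual representations. One may restrict to real or to quaternionic representations. One may also restrict to those on which a given central involution acts by $-1$, as is appropriate for spin$^c$ and similar structures. By Chern--Weil theory, admissibility gives an identity of forms on every Riemannian $n$-manifold carrying a $G$-bundle with connection. Conversely, an identity that holds on all these manifolds holds in $\bigoplus\cH^{4i}\otimes A^{n-4i}$, since this space is dual to $\Omega_n^{SO}(BG)\otimes\Q$.

In a second example, $A$ is the space of even forms on a fixed manifold, and $\cK$ consists of the Chern character forms of all virtual Hermitian bundles with connection.

\section{Cancellation formulas with arbitrary twists}

Fix a coefficient system $\cK$. We construct the formulas in \S3.1 and prove the converse in \S3.2. Integer coefficients are treated in \S3.3 and special cases in \S3.4. Put $\gamma_w=1$ for even $w$ and $\gamma_w=8$ for odd $w$.

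\subsection{A general cancellation formula}
The modular invariance argument of \cite{Lan,Liu} takes the following form.

\begin{lemma}\label{modular}
Let $0\le w\le\nu$ and $\Xi=\sum_s\xi_sq^{s/2}\in\bigoplus_{j=0}^wA^{n-4w+4j}\otimes\cM_{2j}$. Then
\[
\{L\,\sigma(\Xi)\}^{(n)}=\sum_{r=0}^{[w/2]}2^{3w-6r}\eta_r,
\]
where $\eta_r$ is an integral linear combination of the $\{\Ah\ch(B_j)\xi_s\}^{(n)}$ with $j+s\le r$, whose coefficients depend only on $w$ and $r$.
\end{lemma}

\begin{proof}
By \eqref{Phi}, $\{\Phi\,\Xi\}^{(n)}$ has weight $2w$, so it equals $\sum_r\eta_r(8\delta_2)^{w-2r}\varepsilon_2^r$ for some $\eta_r$. The series $(8\delta_2)^{w-2r}\varepsilon_2^r=\pm q^{r/2}+\cdots$ are integral. Comparing Fourier coefficients therefore expresses the $\eta_r$ successively in the stated way. Now apply $\sigma$.
\end{proof}

\begin{theorem}\label{formula}
Let $0\le w\le\nu$, let $\kappa\in\cK_n$ vanish in degrees below $n-4w$, and put $\cT_w(\kappa)=\sum_{j=0}^w\lambda_j\kappa^{(n-4w+4j)}$. Then
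\begin{equation}\label{form}
\{L\,\cT_w(\kappa)\}^{(n)}=\sum_{r=0}^{[w/2]}2^{3w-6r}\eta_r,
\end{equation}
where $\eta_r$ is a $\Zl$-linear combination of the $\{\Ah\ch(B_j)\,\psi^t\kappa\}^{(n)}$ with $0\le j\le r$ and $0\le t\le w$, whose coefficients depend only on $n,w,r$. In particular $\cT_w(\kappa)/\gamma_w$ is $\Zl$-admissible.
\end{theorem}

Here $\psi^t$ is the $t$-th power of the operator $\psi$.

\begin{proof}
Apply Lemma \ref{modular} to $\Xi=\sum_{j=0}^w\kappa^{(n-4w+4j)}g_j$. By Lemma \ref{eis}(i), $\sigma(\Xi)=\cT_w(\kappa)$. The operator $3^{2w-d}\psi$ acts by $9^j$ in degree $n-4w+4j$. So Lemma \ref{eis}(ii) gives $\xi_s=F_s(3^{2w-d}\psi)\kappa$, with $F_s\in\Zl[X]$ of degree at most $w$.
\end{proof}

Taking $\kappa=[\ch E]_n$ in the second example of \S2.3 gives \eqref{new}. For $n=12$ and $w=3$, the proof yields the following extension of \eqref{agw} to any bundle $E$:
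\begin{multline*}
\Big\{L\Big(\ch_0E-8\ch_2E-\frac{128}7\ch_4E-\frac{2048}{31}\ch_6E\Big)\Big\}^{(12)}\\
=8\big\{\Ah\big((\ch T_\C M-4)\ch E-\xi_1\big)\big\}^{(12)}.
\end{multline*}
Here $\xi_1=24\ch_2E-\frac{240}7\ch_4E+\frac{504}{31}\ch_6E$ belongs to $\cK_{12}$.

\subsection{The classification of cancellation formulas}

\begin{theorem}\label{main}
For $\alpha\in A$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\alpha$ is $\Zl$-admissible in dimension $n$.
\item[(b)] $\cE_{n-8r}(\alpha)\in\cK_{n-8r}$ for $0\le r\le n/8$.
\item[(c)] $[\alpha]_n=\sum_{w=0}^\nu\cT_w(\kappa_w)/\gamma_w$, where $\kappa_w\in\cK_n$ vanishes in degrees below $n-4w$.
\end{enumerate}
If these hold and $\alpha$ vanishes in degrees below $n-4w_0$, then the only tensor bundles needed in the cancellation formula are $B_0,\dots,B_{[w_0/2]}$.
\end{theorem}

Condition (a) allows arbitrary tensor bundles, so we need the structure of all the twisted $\Ah$-classes. Let $P\subset\bigoplus_{i\le\nu}\cH^{4i}$ be the $\Zl$-span of the classes $\Ah\ch(b)$, truncated above degree $4\nu$. By \eqref{psi}, $\psi P\subset P$. Let $P^i$ consist of the elements that vanish in degrees below $4i$. It is spanned by the $\Ah\,Q(y)$, with $Q$ an integral homogeneous symmetric polynomial of degree at least $i$. For $i\le\nu$, the \emph{leading term} $u\mapsto u^{(4i)}$ identifies $P^i/P^{i+1}$ with the part of degree $4i$ of $\Zl[p_1,p_2,\dots]$.

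Let $J$ run over the partitions with no part equal to $1$ and with sum $|J|\le\nu$, including the empty partition. Call a family $v_J\in P^{|J|}$ \emph{basic} if its leading terms, reduced modulo the ideal $(2,p_1)$, form a basis of $\mathbb F_2[p_2,p_3,\dots]$ in degrees at most $4\nu$.

\begin{lemma}\label{basis}
For a basic family put
\[
v_{J,i}=\prod_{t=|J|}^{i-1}(\psi-9^t)\,v_J,\qquad |J|\le i\le\nu .
\]
Then the $v_{J,i}$ with $i\ge j$ form a $\Zl$-basis of $P^j$. For each $i\le\nu$, the components $v_J^{(4i)}$ with $|J|\le i$ form a $\Q$-basis of $\cH^{4i}$.
\end{lemma}

\begin{proof}
Let $i<\nu$. Write $u\in P^i$ as $\Ah\,Q(y)+u'$, with $Q$ homogeneous of degree $i$ over $\Zl$ and $u'\in P^{i+1}$. By \eqref{psi}, $(\psi-9^i)u$ lies in $P^{i+1}$ and has leading term
\[
9^i\Big(-\frac13p_1Q+\frac23\sum_ay_a^2\frac{\partial Q}{\partial y_a}\Big)\Big|_{y_a=x_a^2}+8\cdot9^i\,u'^{(4i+4)}\ \equiv\ p_1u^{(4i)}\pmod 2 .
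\]
So $v_{J,i}\in P^i$ has leading term $p_1^{i-|J|}v_J^{(4|J|)}$ modulo $2$. For fixed $i$ these form a basis of $\mathbb F_2[p_1,p_2,\dots]$ in degree $4i$. As $\Zl$ is local, the $v_{J,i}$ give a basis of $P^i/P^{i+1}$, which proves the first assertion. The second follows because $v_{J,i}^{(4i)}$ is a nonzero multiple of $v_J^{(4i)}$.
\end{proof}

The next lemma is a version of Liu's formula that uses the same bundles in all degrees.

\begin{lemma}\label{uniform}
There are elements $h_r\in P^{2r}$, $0\le r\le\nu/2$, which belong to a common basic family and satisfy
\begin{equation}\label{all}
L^{(4i)}=\sum_{2r\le i}\lambda_{i-2r}\,h_r^{(4i)},\qquad 0\le i\le\nu .
\end{equation}
\end{lemma}

\begin{proof}
The forms $g_{i-2r}\varepsilon_2^r=q^{r/2}+\cdots$, $0\le r\le i/2$, are a basis of $\cM_{2i}$. Define $h_r=\sum_{i=2r}^\nu h_r^{(4i)}$ by
\begin{equation}\label{defh}
\Phi^{(4i)}=\sum_{2r\le i}h_r^{(4i)}\,g_{i-2r}\,\varepsilon_2^r .
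\end{equation}
Applying $\sigma$ gives \eqref{all}. By Lemma \ref{eis}(ii), there are $F_{jr}\in\Zl[X]$ such that the coefficient of $q^{j/2}$ in $g_{i-2r}\varepsilon_2^r$ is $F_{jr}(9^i)$ for $2r\le i\le\nu$. Compare the coefficients of $q^{j/2}$ in \eqref{defh} and sum over $i$. In degrees at most $4\nu$ this gives
\[
\Ah\ch(B_j)=h_j+\sum_{r<j}F_{jr}(\psi)h_r,\qquad 0\le j\le\nu/2 .
\]
By induction $h_j\in P$, and hence $h_j\in P^{2j}$.

Now evaluate \eqref{defh}, for $i=2r$, on $(\mathbb HP^2)^r$. The left side becomes $\varepsilon_2^r$, so $h_r^{(8r)}$ takes the value $1$. The class $p_1$ of this manifold is divisible by $2$. Therefore $h_r^{(8r)}\notin(2,p_1)$. These leading terms have distinct degrees, so the $h_r$ extend to a basic family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{formula} shows that (c) implies (a).

Assume (a), and choose a basic family $(v_J)$ containing the $h_r$. By Lemma \ref{basis} it generates $P$ over $\Zl[\psi]$. For $u\in P$ and $\kappa\in\cK_n$ we have
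\[
\{(\psi u)\kappa\}^{(n)}=\{u\cdot3^d\psi^{-1}\kappa\}^{(n)},\qquad 3^d\psi^{-1}\kappa\in\cK_n .
\]
So the cancellation formula can be rewritten as $\{L\alpha\}^{(n)}=\sum_J\{v_J\kappa_J\}^{(n)}$ with $\kappa_J\in\cK_n$. By \eqref{all}, its component in $\cH^{4i}\otimes A^{n-4i}$ is
\[
\sum_{2r\le i}h_r^{(4i)}\otimes\lambda_{i-2r}\alpha^{(n-4i)}=\sum_{|J|\le i}v_J^{(4i)}\otimes\kappa_J^{(n-4i)} .
\]
The $v_J^{(4i)}$ on the right are linearly independent. If $v_J=h_r$, it follows that $\kappa_J^{(n-4i)}=\lambda_{i-2r}\alpha^{(n-4i)}$ for all $i\ge2r$. Thus $\cE_{n-8r}(\alpha)=[\kappa_J]_{n-8r}$, which is (b).

Assume (b), with $[\alpha]_n\neq0$. Let $w$ be maximal with $\alpha^{(n-4w)}\ne0$, and let $r=[w/2]$. Choose $\kappa_w\in\cK_n$ with $[\kappa_w]_{n-8r}=(-1)^w\cE_{n-8r}(\alpha)$. Since $\lambda_{w-2r}=(-1)^w\gamma_w$, the lowest component of $\kappa_w$ is $\gamma_w\alpha^{(n-4w)}$. Hence $[\alpha]_n-\cT_w(\kappa_w)/\gamma_w$ vanishes in degrees at most $n-4w$. It still satisfies (b), by the two implications already proved. Induction on $w$ gives (c). Only terms with $w\le w_0$ occur, so the last assertion follows from Theorem \ref{formula}.
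\end{proof}

\begin{remark}
The constant $\gamma_w$ is sharp in a strong sense. Let $z\ne0$ of degree $n-4w$ be the lowest component of an element of $\cK_n$, and suppose that $z/2$ is not. Then by (b) no twist with lowest component $z$ has a cancellation formula with constant $2\gamma_w$, whatever its higher components are.
\end{remark}

\subsection{Integer coefficients}
Let $W$ be a group of signed permutations of variables $u_1,\dots,u_l$ of degree $2$, and let $A=\Q[[u_1,\dots,u_l]]^W$. Call a coefficient system \emph{classical} if it is a $\Z[e^{\pm u_a}]^W$-submodule of $\Z[e^{\pm u_a/2}]^W$ and contains an element whose constant term is a power of $2$. Examples are the complex representations of any product of unitary, special orthogonal and symplectic groups, and the spinorial representations of the double covers given by spinors or by the square root of a determinant.

\begin{theorem}\label{integral}
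{\rm(i)} Let $\cK$ be classical. Write $[\alpha]_n=[Q(\tanh u_1,\dots,\tanh u_l)]_n$, where $Q$ is the unique such rational polynomial whose monomials have degrees $d,d-2,\dots$. Then $\alpha$ is $\Z$-admissible if and only if $Q$ has coefficients in $\Zh$ and condition {\rm(b)} of Theorem \ref{main} holds. In that case
\[
\{L\alpha\}^{(n)}=\sum_{j=0}^{[n/8]}\{\Ah\ch(B_j)\kappa_j\}^{(n)},\qquad\kappa_j\in\cK .
\]

{\rm(ii)} Let $\cK$ be arbitrary, and suppose that $\sum_{i\ge0}4^i\alpha^{(n-4i)}$ lies in the $\Zh$-span of $[\cK]_n$. Then $\alpha$ is $\Z$-admissible if and only if {\rm(b)} holds.
\end{theorem}

\begin{proof}
A formula over $\Zl$ and a formula over $\Zh$ combine, by B\'ezout's identity, to a formula over $\Z$ involving the same tensor bundles. By Theorem \ref{main} it remains to work over $\Zh$. Part (ii) then follows from $\sum_i4^{-i}L^{(4i)}=\Ah\prod_a(1+y_a/4)^{1/2}$ and $(1+y/4)^{1/2}\in\Zh[[y]]$.

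For (i), let $S=\Zh[[\sinh u_1,\dots,\sinh u_l]]$, which contains the $e^{\pm u_a/2}$. The $\Zh$-span of $\cK$ lies in $S^W$, contains a unit of $S^W$, and is a module over the invariant polynomials in the $\sinh u_a$. Hence the $\Zh$-span of $[\cK]_n$ is $[S^W]_n$.

Suppose that $Q$ has coefficients in $\Zh$. It is $W$-invariant by uniqueness. Let $Q_w$ be its homogeneous part of degree $d-2w$, and put $\Xi=[Q_w(f(u_1),\dots,f(u_l))]_n$. By \eqref{sine}, the Fourier coefficients of $\Xi$ lie in $[S^W]_n$. Applying Lemma \ref{modular} and summing over $w$ gives a formula for $\alpha$ over $\Zh$ involving only $B_0,\dots,B_{[n/8]}$.

Conversely let $\alpha$ be $\Z$-admissible. For a multi-index $k$ with $|k|=d-2w$, consider $M_k=\prod_a\C P^{k_a}\times(\C P^2)^w$, with $u_a$ the hyperplane class of the $a$-th factor. The Riemann--Roch theorem gives $\int_{M_k}\Ah\ch(b)\kappa\in\Zh$ for $\kappa\in S$, so $\int_{M_k}L\alpha\in\Zh$. On the other hand $\int_{M_k}L\prod_a\tanh^{k'_a}u_a$ is the signature of $\prod_a\C P^{k_a-k'_a}$ if all $k'_a\le k_a$, and is zero otherwise. This matrix is integral and unitriangular. Hence the coefficients of $Q$ lie in $\Zh$.
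\end{proof}

\subsection{Special cases}
We first return to one line bundle with Euler class $c$, and put $y=e^c+e^{-c}-2$. For spin$^c$ manifolds, the twists found in \cite{HH,Wa} turn out to generate everything.

\begin{corollary}\label{line}
Let $\cK$ be spanned by the $e^{(j+1/2)c}$, $j\in\Z$. For $0\le w\le\nu$ and $m=d-2w$, put
\[
\alpha_w=\frac{\tanh^mc}{2\gamma_w}\quad(d\text{ odd}),\qquad
\alpha_w=\frac{\tanh^mc}{\gamma_w\cosh^2c}\quad(d\text{ even}).
\]
The following are equivalent: $[\alpha]_n$ is an integral combination of the $[\alpha_w]_n$; $\alpha$ is $\Z$-admissible; $\int_ML\alpha\in\Z$ for every closed spin$^c$ $n$-manifold with determinant class $c$.
\end{corollary}

\begin{proof}
The Fourier coefficients of $f(c)$ are odd integral polynomials in $2\sinh\frac c2$. So those of $\frac12f^m$ lie in $\sinh\frac c2\cdot\Z[y]$ for odd $m$, and those of $f^mf'$ lie in $\cosh\frac c2\cdot\Z[y]$ for even $m$. These groups are the odd and even parts of $e^{c/2}\Z[y]$. By Lemma \ref{modular}, each $\alpha_w$ is $\Z$-admissible. Admissible twists give integers by the index theorem.

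To close the circle it suffices to find spin$^c$ bordism classes $Y_w$ for which the integral matrix $\int_{Y_w}L\alpha_{w'}$ is triangular with diagonal entries $\pm1$. Let $V^j_k\subset\C P^{j+1}$ be a smooth hypersurface of degree $k$, and let $Z$ be $\C P^2$ blown up in nine points, so that $c_1(Z)^2=0$. Take $Y_w=Y\times(\mathbb HP^2)^{[w/2]}$ with $Y$ as follows.
\[
\begin{array}{c|cc}
&w\text{ even}&w\text{ odd}\\ \hline
d\text{ even}&\C P^m&\C P^m\times Z\\
d\text{ odd}&V_2^m&V_4^{m+2}-2V_2^{m+2}
\end{array}
\]
Let $c$ be the hyperplane class, plus $c_1(Z)$ when $Z$ occurs. Then $\int_{Y_w}L\tanh^{m'}c=0$ for $m'>m$. The surfaces $Z$, $V_4^2$, $V_2^2$ have signatures $-8$, $-16$, $0$. So for $m'=m$ the integrals are $1,-8$ in the first row and $2,-16$ in the second.
\end{proof}

\begin{remark}
Theorems 3.1 and 3.2 of \cite{HH} concern the twist $\tanh c$ and the group
\[
\cK=\Big\{\frac{a(y)-\cosh(c/2)\,b(y)}{2\sinh(c/2)}\ :\ a,b\in\Z[y],\ a(0)=b(0)\Big\}.
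\]
This is a coefficient system, since $\psi$ multiplies $\sinh\frac c2$ by $3+y$ and $\cosh\frac c2$ by $1+y$. It is generated over $\Z[y]$ by $\frac12\tanh\frac c4$ and $2\sinh\frac c2$. Hence $\cK_2$ has the basis $\frac c8$, and $\cK_6$ has the basis $\frac c8-\frac{c^3}{384}$, $\frac{c^3}{16}$. We find
\[
\cE_2(\tanh c)=8\cdot\frac c8,\qquad
\cE_6(\tanh c)=-8c-\frac{c^3}3=-64\Big(\frac c8-\frac{c^3}{384}\Big)-8\cdot\frac{c^3}{16}.
\]
By Theorem \ref{main}, no formula with constant $16$ exists in any dimension $n\equiv2\bmod4$. The constant $8$ is attained by \cite[Theorem 3.1]{HH} for $n=8k+2$ and by \eqref{hh} for $n=8k+6$. In particular Theorem 3.2 in the arXiv version of \cite{HH}, which has the constant $64$, needs a correction: its sum must include the term $r=k+1$, as it does in \cite[Theorem 3.7]{Wa}.
\end{remark}

For complex bundles of any rank on spin manifolds, only $\lambda_0$ and $\lambda_1$ matter.

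\begin{corollary}\label{unitary}
Let $\cK$ consist of the Chern characters of the virtual representations of a product of unitary groups. Then $\alpha$ is $\Zl$-admissible if and only if
\begin{equation}\label{two}
\alpha^{(m)}-8\alpha^{(m-4)}\in\cK_m\qquad\text{for }m=n,\ n-8,\ n-16,\dots
\end{equation}
\end{corollary}

\begin{proof}
Let $I$ be the ring of Weyl group invariant polynomials over $\Zl$ in the Chern roots $u_a$. Up to any given degree, $\Zl\cK$ is spanned by the $z(e^{u_1}-1,\dots,e^{u_l}-1)$ with $z\in I$ homogeneous. Both $\frac12(e^{2u}-1)$ and $\frac12\log(1+2u)$ lie in $u+u^2\Zl[[u]]$. This has two consequences. First, if $\kappa\in\Zl\cK$ vanishes below degree $j$, then $2^i\kappa^{(j+2i)}\in I$. Second, $4^iz\in\cK_m$ for every $z\in I$ of degree $m-4i$.

By adding or subtracting the dual representation, we see that twice an element of $\cK_m$ agrees up to degree $m$ with an element of $\Zl\cK$. So \eqref{two} for a given $m$ implies $16\alpha^{(m-4)}\in I$ and $8\alpha^{(m)}\in I$. Suppose that \eqref{two} holds for $m-8,m-16,\dots$. Since $\lambda_i\in2^{4i-1}\Zl$, we get $\lambda_i\alpha^{(m-4i)}\in4^iI$ for all $i\ge2$, so these terms lie in $\cK_m$. Then \eqref{two} for $m$ is equivalent to $\cE_m(\alpha)\in\cK_m$. Induction on $m$ and Theorem \ref{main} finish the proof.
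\end{proof}

For example, let $z$ be any integral polynomial of degree $n-8k-4$ in the Chern forms. Put $D_j=\sum_au_a^{j+1}\partial/\partial u_a$ and $\Delta=D_1^2-\frac23D_2$. Then $[z(e^{u}-1)]_{n-8k}=z+\frac18\Delta z$, so $(z-\Delta z)/8$ satisfies \eqref{two}. We obtain
\[
L^{(8k+4)}z-L^{(8k)}\Delta z=8\sum_{j=0}^k\{\Ah\ch(B_j)\kappa_j\}^{(n)},\qquad\kappa_j\in\cK_n .
\]

In general the higher $\lambda_i$ cannot be dropped. For the system of Corollary \ref{line} and $n=12$, the twist $(1-c^2)/8$ satisfies \eqref{two}, but $\int_{\C P^6}L\,(1-c^2)=-53/45$ when $c$ is the hyperplane class.

\section{Relations among the higher signatures of spin manifolds}

On a closed spin manifold, \eqref{new} and the index theorem give congruences for the numbers $\int_ML\alpha$. We now determine all such congruences, over any space and in any dimension $n$.

For a CW complex $X$, let $\mathcal L_n(X)\subset\bigoplus_iH_{n-4i}(X;\Q)$ be the group of classes $\rho_*(L(TM)\cap[M])$, where $M$ is a closed spin $n$-manifold and $\rho:M\to X$ is a map. In what follows all spectra are localized at $2$. Let $\cD_m\subset\bigoplus_{i\ge0}H_{m-4i}(X;\Q)$ be the image of the connective real $K$-homology $ko_m(X)$ under the Pontryagin character. This character sends the $ko$-fundamental class of $(M,\rho)$ to $\rho_*(\Ah(TM)\cap[M])$. Let $\Psi_m$ be multiplication by $\lambda_i$ on $H_{m-4i}(X;\Q)$.

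\begin{theorem}\label{geo}
For every $X$ and $n$,
\[
\mathcal L_n(X)\otimes\Zl=\sum_{0\le r\le n/8}\Psi_{n-8r}(\cD_{n-8r}).
\]
\end{theorem}

\begin{proof}
Put $n_j=4j$ for even $j$ and $n_j=4j-2$ for odd $j$. Let $ko\langle k\rangle$ be the cover of $ko$ with homotopy in degrees at least $k$, and let $\cD(j)$ be the image of $ko\langle n_j\rangle_n(X)$ under the character. Then $\cD(j+1)\subset\cD(j)$ and $\cD(\nu+1)=0$. By Bott periodicity, $\cD(2r)=\cD_{n-8r}$. Let $\psi_*$ be multiplication by $9^i$ on $H_{n-4i}(X;\Q)$; it is induced by the stable Adams operation $\psi^3$. We claim that
\begin{equation}\label{raise}
(\psi_*-9^j)\cD(j)\subset\cD(j+1).
\end{equation}

By periodicity it suffices to treat $j=0,1$ for all $n$. The map $\psi^3-1$ on $ko$ is zero on $\pi_0$, and $H^1(ko;\Z/2)=0$, so it lifts to $ko\langle2\rangle$. The map $\psi^3-9$ on $ko\langle2\rangle$ is zero on $\pi_2=\Z/2$, so it lifts to $ko\langle4\rangle$. The obstruction to lifting further to $ko\langle8\rangle$ lies in $H^4(ko\langle2\rangle;\Zl)$. This group is torsion free, because $\pi_3=0$ and the Hurewicz theorem give $H_3(ko\langle2\rangle)=0$. The obstruction vanishes rationally, since $\psi^3-9$ is zero on $\pi_4$. This proves \eqref{raise}.

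Call a $\Zl$-linear map $\varphi:P\to\bigoplus_{i\ge0}H_{n-4i}(X;\Q)$ \emph{equivariant} if $\varphi\psi=\psi_*\varphi$, and \emph{compatible} if moreover $\varphi(P^j)\subset\cD(j)$ for all $j$. Let $(v_J)$ be any basic family. By Lemma \ref{basis}, an equivariant map is determined by its values on the $v_J$. Given arbitrary $z_J\in\cD(|J|)$, the rule
\[
\varphi(v_{J,i})=\prod_{t=|J|}^{i-1}(\psi_*-9^t)z_J
\]
defines a compatible map, by Lemma \ref{basis}, \eqref{raise} and $\cD(\nu+1)=0$. Thus evaluation on any basic family is a bijection from the compatible maps to $\prod_J\cD(|J|)$.

Each $\omega\in\Omega_n^{Spin}(X)\otimes\Zl$ defines an equivariant map $\varphi_\omega$, where $\varphi_{[M,\rho]}(u)=\rho_*(u(TM)\cap[M])$. We now use the theorem of Anderson, Brown and Peterson \cite{ABP}. It states that the $KO$-Pontryagin classes $\pi^J$, for all partitions $J$ with no part $1$, multiplied by the $KO$-orientation, lift to maps $MSpin\to ko\langle n_{|J|}\rangle$, and that the resulting map $MSpin\to\prod_Jko\langle n_{|J|}\rangle$ is the projection onto a wedge summand. The character of the $J$-th component of $\omega$ is $\varphi_\omega(\Ah\ch\pi^J)$.

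The classes $\Ah\ch\pi^J$ with $|J|\le\nu$ form a basic family, since their leading terms are the monomials $p_J$. This remains true if $\pi^J$ is evaluated on the normal bundle, because inversion of the total Pontryagin class is an automorphism preserving $(2,p_1)$. Hence the maps $\varphi_\omega$ are exactly the compatible maps.

Finally take a basic family containing the $h_r$ of Lemma \ref{uniform}. As $\omega$ varies, $(\varphi_\omega(h_r))_r$ ranges over exactly $\prod_r\cD_{n-8r}$. By \eqref{all}, the $L$-class of $\omega$ is $\sum_r\Psi_{n-8r}\varphi_\omega(h_r)$.
\end{proof}

When $X$ is a point and $n=8k+4$, we have $\cD_{8s+4}=2\Zl$. The right side is then $\sum_{s\le k}2\lambda_{2s+1}\Zl=16\Zl$, which is Ochanine's theorem together with its sharpness.

\begin{remark}
Spin and oriented bordism agree after inverting $2$. So a class belongs to $\mathcal L_n(X)$ if and only if it is the $L$-class of a closed oriented manifold over $X$ and lies in the right side of Theorem \ref{geo}. The theorem thus describes every restriction that a spin structure places on higher signatures.
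\end{remark}

\begin{remark}
The proof applies equally to the reduced homology of the Thom space of an oriented vector bundle $\xi$ over $X$. It then determines the classes $\rho_*(L(TM\oplus\rho^*\xi)\cap[M])$ for manifolds with a spin structure on $TM\oplus\rho^*\xi$. Since $L(\xi)$ is invertible, this gives all $2$-primary relations among the higher signatures of such manifolds as well, including spin$^c$ and spin$^h$ manifolds.
\end{remark}

\end{document}
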